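\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Smooth Invariant Measures for the 2D Euler Equations]{An Elementary Construction of Smooth Invariant Measures for the 2D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latocca proved that for each $s>2$ the Euler equations on the two-dimensional torus have an invariant measure on $H^s$ which has no atoms, has a finite second moment and charges arbitrarily large data. We give a one-page proof of this theorem and of the accompanying statements on the law of the energy and on the growth of Sobolev norms. The measure is the law of one travelling wave of Crouseilles and Faou, taken with a random amplitude and a random position. No viscous approximation, stochastic calculus or compactness argument is needed. The conclusions are also stronger: the same measure works for all $s$, and it gives no mass to stationary solutions.
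\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Euler equations}
Let $\T=\R/2\pi\mathbb{Z}$. The velocity $u$ and the pressure $p$ of an ideal incompressible fluid on $\T^2$ obey
\begin{equation}\label{euler}\tag{E}
\partial_t u+u\cdot\nabla u+\nabla p=0\,,\qquad \nabla\cdot u=0\,,\qquad u(0)=u_0\,.
\end{equation}
We write $\xi=\partial_1u_2-\partial_2u_1$ for the vorticity. Throughout, $H^s$ is the Sobolev space of divergence-free vector fields with zero mean. As in~\cite{Lat}, we take the classical Cauchy theory for granted. It is the only result on~\eqref{euler} quoted in the proof of the main theorems.

\begin{theorem}[\cite{Wol}; see also \cite{KP} and {\cite[Chapter~17]{Tay}}]\label{thm.cauchy}
Let $s>2$. Each $u_0\in H^s$ generates a unique solution $u\in\mathcal{C}^0(\R,H^s)$ of~\eqref{euler}, and the flow $(t,u_0)\mapsto\Phi_t(u_0)\coloneqq u(t)$ is continuous from $\R\times H^s$ to $H^s$.
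\end{theorem}

\subsection{Main results}

\subsubsection{Invariant measures for~\eqref{euler}}
Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thm.main}
There is a probability measure $\mu$, concentrated on smooth vector fields, which for every $s>2$ is a Borel measure on $H^s$ with the following properties.
\begin{enumerate}[label=(\textit{\roman*})]
\item For $\mu$-almost every datum, \eqref{euler} is globally well-posed in $H^s$.
\item $(\Phi_t)_*\mu=\mu$ for all $t\in\R$.
\item $\mu$ has no atoms, and $0<\mathbb{E}_\mu[\|u\|_{H^s}^2]<\infty$.
\item $\mu(\|u\|_{H^s}>R)>0$ for all $R>0$.
\item $\mu$-almost every solution is time-periodic and not stationary.
\end{enumerate}
\end{theorem}

Assertions (\textit{i})--(\textit{iv}), for a measure depending on $s$, form the main theorem of Latocca~\cite[Theorem~1.2]{Lat}. For the measures built there it is not known whether any non-stationary solution is charged, and \cite[\S1.2.3]{Lat} presents this as the chief limitation of that work.

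The law of every Sobolev norm under $\mu$ is explicit.

\begin{theorem}[Properties of the measure]\label{thm.law}
For each $\sigma\geqslant0$ there is $c_\sigma\in(0,\infty)$ such that
\[
\mu(\|u\|_{H^\sigma}>R)=e^{-R^2/c_\sigma^2}\qquad\text{for all }R\geqslant0\,.
\]
Moreover $\mu(\|u\|_{L^2}\in\Gamma)\leqslant|\Gamma|/c_0$ for all Borel sets $\Gamma\subset\R_+$.
\end{theorem}

The last bound is \cite[Theorem~1.4]{Lat}, with a linear function of the Lebesgue measure $|\Gamma|$ in place of an unspecified modulus of continuity.

\subsubsection{Remarks on the growth of the Sobolev norms}
In \cite[Theorem~1.7]{Lat}, almost every solution is shown to grow at most polynomially. For $\mu$ there is no growth at all.

\begin{theorem}[Growth estimates]\label{thm.growth}
For $\mu$-almost every $u_0$, the quantities $\|u(t)\|_{H^\sigma}$, $\sigma\geqslant0$, and $\|\nabla\xi(t)\|_{L^\infty}$ do not depend on $t$.
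\end{theorem}

In particular $\mu$ is an invariant measure on $\bigcap_sH^s$ with almost surely bounded trajectories. The existence of such a measure is raised as a question in \cite[\S1.2.3]{Lat}.

\subsubsection{Main limitation of the results}
Theorem~\ref{thm.main} is an existence statement, and we prove it with a different measure from that of~\cite{Lat}. We do not decide whether the inviscid limit measures of~\cite{Kuk,Lat} live on stationary solutions, and we say nothing about generic data. Two further objections can be answered, and we do so in Section~\ref{sec.more}.
\begin{itemize}
\item The support of $\mu$ is two-dimensional. No statement on dimension is proved in~\cite{Lat}, but Kuksin's measure on $H^2$ is known to vanish on sets of finite Hausdorff dimension (see \cite[Theorem~1.8]{Lat}). A variant of $\mu$ has this property too (Proposition~\ref{prop.infinite}).
\item Theorem~\ref{thm.growth} is specific to $\mu$. However, the polynomial bounds on Sobolev norms in~\cite{Lat} hold, with a smaller exponent, for \emph{every} invariant measure with a finite second moment (Proposition~\ref{prop.growth}).
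\end{itemize}

\subsection{Existing results on invariant measures for the Euler equations}\label{sec.existing}
Three families of results are relevant here.
\begin{enumerate}[label=(\textit{\roman*})]
\item \emph{Fluctuation-dissipation measures.} Kuksin~\cite{Kuk} obtained an invariant measure on $H^2$ as an inviscid limit of stationary measures for randomly forced Navier--Stokes equations. Latocca~\cite{Lat} reached $H^s$, $s>2$, by using hyperviscosity. His proof goes through the well-posedness of the stochastic equation, the Krylov--Bogoliubov argument, It\^o estimates, tightness in a space of paths, the identification of the limit, and local times to exclude atoms. See~\cite{BF,FS} for later uses of the method.
\item \emph{Gaussian measures.} The Gibbs measures of~\cite{AC,Fla} live far below $H^2$. Bedrossian and Latocca~\cite{BL} studied regular centred Gaussian measures with independent Fourier coefficients, and Liu~\cite{Liu} completed their classification: the invariant ones are exactly those carried by shear flows or by cellular flows. All of these flows are stationary.
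\item \emph{Explicit invariant tori.} Crouseilles and Faou~\cite{CF} found quasi-periodic solutions by placing compactly supported radial vortices in strips where a shear flow is constant. This was extended to higher dimensions in~\cite{EPT}, and to infinitely many frequencies by Franzoi and Montalto~\cite{FM}.
\end{enumerate}
Our proof rests on the third family. The wave in Lemma~\ref{lem.wave} is the one-vortex solution of~\cite{CF}, which we verify directly in velocity form. It is classical that a linear flow on a torus preserves the Haar measure, and the possibility of (Gaussian) invariant measures carried by quasi-periodic motions is mentioned in~\cite{BL}. What we add is the observation that one wave and two symmetries of~\eqref{euler} yield all of Theorems~\ref{thm.main}--\ref{thm.growth}.

\subsection{Structure of the proof of the main results}

\subsubsection{Producing an invariant measure}
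Suppose that a profile $U$ travels horizontally at speed $1$. By scaling, $rU$ travels at speed $r$. In terms of the amplitude $r$ and the position $\theta\in\T$ of the wave, the Euler flow is thus
\[
(r,\theta)\longmapsto(r,\theta+rt)\,.
\]
If $\theta$ is uniform and independent of $r$, we get an invariant measure whatever the law of $r$. Each Sobolev norm of the wave is a fixed multiple of $r$. Hence the statements on atoms, moments and large data become statements on one real random variable, which we are free to choose.

\subsubsection{Organisation of the paper}
The wave is given in Section~\ref{sec.prelim} and the measure in Section~\ref{sec.measure}. The three theorems are deduced in Section~\ref{sec.proof}. Section~\ref{sec.more} contains the two complements, on which the main proof does not depend.

\section{Notation and preliminary results}\label{sec.prelim}

\subsection{Notation}
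We set $e_1=(1,0)$ and $y^\perp=(-y_2,y_1)$. We use the translation-invariant norms $\|u\|_{H^\sigma}^2=\sum_n(1+|n|^2)^\sigma|\hat u(n)|^2$, normalised so that $\|u\|_{H^0}=\|u\|_{L^2}$.

\subsection{A travelling wave}

\begin{lemma}[after \cite{CF}]\label{lem.wave}
There are a smooth divergence-free field $U$ with zero mean and a smooth function $P$ on $\T^2$, both compactly supported in the strip $\T\times(1,2)$, such that $\partial_1U\not\equiv0$ and
\begin{equation}\label{eq.profile}
(U-e_1)\cdot\nabla U+\nabla P=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $f\in\mathcal{C}^\infty_c((1,2))$ with $\int f=0$ and $f=1$ on $[\frac54,\frac74]$, and a non-zero $g\in\mathcal{C}^\infty_c((0,\frac1{16}))$. For $x\in[0,2\pi)^2$ put $y=x-(\pi,\frac32)$ and
\[
V=g(|y|^2)\,y^\perp\,,\qquad P=-\frac12\int_{|y|^2}^\infty g(\tau)^2\,\dd\tau\,,\qquad U=f(x_2)e_1+V\,.
\]
Both $V$ and $P$ are smooth and compactly supported in the disc $D=\{|y|<\frac14\}$. The derivative $y^\perp\cdot\nabla$ annihilates radial functions and sends $y^\perp$ to $-y$, so
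\[
\nabla\cdot V=0\qquad\text{and}\qquad V\cdot\nabla V=-g(|y|^2)^2\,y=-\nabla P\,.
\]
In $D$ we have $U-e_1=V$, which gives~\eqref{eq.profile}. Outside $D$ the left-hand side of~\eqref{eq.profile} is $(f(x_2)-1)\,\partial_1(f(x_2)e_1)=0$. The field $U$ is divergence-free, and it has zero mean because $\int f=0$ and $V$ is odd in $y$. Finally $\partial_1U=\partial_1V\not\equiv0$, since $V$ is non-zero and vanishes on $\{x_1=0\}$.
\end{proof}

\section{Construction of the invariant measure}\label{sec.measure}

On $(0,\infty)\times\T$ consider the probability measure and the map
\begin{equation}\label{eq.def}
\mathbb{P}=2re^{-r^2}\,\dd r\otimes\frac{\dd\theta}{2\pi}\,,\qquad \Psi(r,\theta)=r\,U(\cdot-\theta e_1)\,.
\end{equation}
We define $\mu\coloneqq\Psi_*\mathbb{P}$. The map $\Psi$ is continuous into every $H^s$. Thus $\mu$ is a Borel probability measure on every $H^s$, concentrated on the range of $\Psi$, which is a countable union of compact sets of smooth fields.

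\begin{proposition}\label{prop.inv}
Let $s>2$. For all $t\in\R$ and $(r,\theta)\in(0,\infty)\times\T$,
\begin{equation}\label{eq.flow}
\Phi_t(\Psi(r,\theta))=\Psi(r,\theta+rt)\,.
\end{equation}
Consequently $(\Phi_t)_*\mu=\mu$.
\end{proposition}

\begin{proof}
Let $z=x-(\theta+rt)e_1$, $u(t,x)=rU(z)$ and $p(t,x)=r^2P(z)$. By~\eqref{eq.profile},
\[
\partial_tu+u\cdot\nabla u+\nabla p=r^2\big(-\partial_1U+U\cdot\nabla U+\nabla P\big)(z)=0\,,
\]
and uniqueness gives~\eqref{eq.flow}. For fixed $r$, the map $R_t(r,\theta)=(r,\theta+rt)$ is a rotation of $\T$, so $R_t$ preserves $\mathbb{P}$ by Fubini's theorem. Hence $(\Phi_t)_*\mu=\Psi_*(R_t)_*\mathbb{P}=\mu$.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

Set $c_\sigma=\|U\|_{H^\sigma}\in(0,\infty)$. By translation invariance,
\begin{equation}\label{eq.norm}
\|\Psi(r,\theta)\|_{H^\sigma}=c_\sigma r\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.law}]
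We have $\mathbb{P}(c_\sigma r>R)=e^{-R^2/c_\sigma^2}$. Since $2re^{-r^2}\leqslant1$, we also have $\mathbb{P}(c_0r\in\Gamma)\leqslant|\Gamma|/c_0$. Now use~\eqref{eq.norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Part (\textit{i}) holds by Theorem~\ref{thm.cauchy}, the solutions being given by~\eqref{eq.flow}. Part (\textit{ii}) is Proposition~\ref{prop.inv}. Theorem~\ref{thm.law} gives (\textit{iv}), and with $\Gamma=\{\|v\|_{L^2}\}$ it gives $\mu(\{v\})=0$ for every $v$. By~\eqref{eq.norm}, $\mathbb{E}_\mu[\|u\|_{H^s}^2]=c_s^2\,\mathbb{E}[r^2]=c_s^2$, which completes (\textit{iii}). Finally, the solution~\eqref{eq.flow} has period $2\pi/r$, and its time derivative is a translate of $-r^2\partial_1U\not\equiv0$. This is (\textit{v}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.growth}]
By~\eqref{eq.flow}, $u(t)$ is a translate of $u_0$ for every $u_0$ in the range of $\Psi$.
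\end{proof}

\begin{remark}
If one only wants the statements of~\cite{Lat}, that is, everything except Theorem~\ref{thm.main}~(\textit{v}), then even Lemma~\ref{lem.wave} can be skipped. The shear flow $U=(\sin x_2,0)$ satisfies~\eqref{eq.profile} with $P=0$, and the rest of the proof is unchanged. This degenerate choice is a one-mode analogue of the measures on shear flows in~\cite{BL,Liu}, and we claim no novelty for it. Its dynamics is trivial, which is the situation that one would like to exclude in~\cite{Lat}. The only role of the vortex $V$ is to exclude it.
\end{remark}

\section{Further properties of invariant measures}\label{sec.more}

\subsection{An infinite-dimensional variant}
We now stack rescaled copies of the wave in disjoint strips. The resulting solutions are of the kind constructed in~\cite{FM}.

\begin{proposition}\label{prop.infinite}
There is a probability measure $\tilde\mu$, concentrated on smooth fields, which for every $s>2$ satisfies Theorem~\ref{thm.main}~(i)--(iv), the bound $\tilde\mu(\|u\|_{L^2}\in\Gamma)\leqslant|\Gamma|/c_0$, and the following.
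\begin{enumerate}[label=(\textit{\alph*})]
\item The closure in $H^s$ of $\tilde\mu$-almost every orbit is homeomorphic to $\T^{\mathbb{N}}$. In particular the orbit is bounded and not stationary.
\item $\tilde\mu(A)=0$ for every Borel set $A\subset H^s$ of finite Hausdorff dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j\geqslant0$ and $\theta\in\T$, let $U_j^\theta(x)=U(2^jx-\theta e_1)$ in the strip $S_j=\T\times(2^{-j},2^{1-j})$, and $U_j^\theta=0$ elsewhere. Define $P_j^\theta$ from $P$ in the same way. The field $U_j^\theta$ is smooth, divergence-free, of zero mean and compactly supported in $S_j$, and $\|U_j^\theta\|_{\mathcal{C}^k}+\|P_j^\theta\|_{\mathcal{C}^k}\leqslant C(k)2^{jk}$. By~\eqref{eq.profile}, for $a>0$ the field $aU_j^{\theta+2^jat}$ solves~\eqref{euler} with pressure $a^2P_j^{\theta+2^jat}$.

Take independent random variables $r$, $(\rho_j)_{j\geqslant0}$, $(\theta_j)_{j\geqslant0}$, with $r$ as in~\eqref{eq.def}, $\rho_j$ uniform on $[2^{-j^2},2^{1-j^2}]$ and $\theta_j$ uniform on $\T$. Let $\tilde\mu$ be the law of $rw$, where
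\[
w=\sum_{j\geqslant0}\rho_jU_j^{\theta_j}\,.
\]
The series converges in every $\mathcal{C}^k$, uniformly in the parameters, so $w$ depends continuously on them. The strips are disjoint and $\rho_0\geqslant1$, hence $c_0\leqslant\|w\|_{L^2}\leqslant\|w\|_{H^s}\leqslant C(s)$ with a deterministic constant $C(s)$. Conditioning on $w$ and arguing as in Section~\ref{sec.proof}, we get the bound on the law of $\|u\|_{L^2}$, and then (\textit{iii}) and (\textit{iv}). Part (\textit{i}) holds as before.

Waves in different strips do not interact, and the series for the velocity and the pressure may be differentiated term by term in $(t,x)$. Therefore $\Phi_t$ acts by
\[
\theta_j\longmapsto\theta_j+2^jr\rho_jt\,,\qquad j\geqslant0\,.
\]
For fixed $r$ and $(\rho_j)$ this is a translation of $\T^{\mathbb{N}}$. It preserves the law of $(\theta_j)$, whence (\textit{ii}).

Any finite family of the frequencies $2^jr\rho_j$ has a joint density, so almost surely they are all rationally independent. By Kronecker's theorem the orbit of $(\theta_j)$ is then dense in $\T^{\mathbb{N}}$. The second component of $U$ is non-zero and supported in a disc of radius $\frac14$, so no non-trivial horizontal translation fixes $U$. Thus $(\theta_j)\mapsto rw$ is a continuous injection of the compact space $\T^{\mathbb{N}}$ into $H^s$, and (\textit{a}) follows.

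For (\textit{b}), take an integer $n$ larger than the dimension of $A$. The map $L(u)=(\|u\|_{L^2(S_j)})_{0\leqslant j<n}$ is Lipschitz from $H^s$ to $\R^n$, so $L(A)$ is Lebesgue negligible. On the other hand $L(rw)=(r\rho_j\|U_j^0\|_{L^2})_{0\leqslant j<n}$ has a density on $\R^n$. Hence $\tilde\mu(A)=0$.
\end{proof}

\subsection{Growth estimates for an arbitrary invariant measure}
The next result applies in particular to the measures of~\cite{Lat}. There, Bourgain's argument~\cite{Bou} gives $\|u(t)\|_{H^\sigma}\leqslant Ct^\alpha$ for $\alpha>\frac{\sigma-1}{2s-\sigma-1}$ and $1<\sigma\leqslant s$. We keep the idea of combining invariance with a short-time bound, but use Birkhoff's theorem in place of tail estimates and the Borel--Cantelli lemma. Note that $\frac{\sigma-1}{2s-2}<\frac{\sigma-1}{2s-\sigma-1}$.

\begin{proposition}\label{prop.growth}
Let $s>2$ and let $m$ be an invariant probability measure on $H^s$ with $\mathbb{E}_m[\|u\|_{H^s}^2]<\infty$. For $m$-almost every $u_0$,
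\[
\|u(t)\|_{H^\sigma}\leqslant C(u_0,s,\sigma)\,(t\log t)^{\frac{\sigma-1}{2s-2}}\qquad\text{for all }t\geqslant2\text{ and }\sigma\in(1,s]\,.
\]
For $\sigma\in(3,s]$ the same bound holds for $\|\nabla\xi(t)\|_{L^\infty}$.
\end{proposition}

We use three classical facts on $H^s$ solutions with $s>2$; see~\cite{BKM,KP} and \cite[Chapter~17]{Tay}. The first is that $\|u(t)\|_{H^1}$ and $\|\xi(t)\|_{L^\infty}$ are conserved. The other two are the energy estimate and the logarithmic inequality:
\begin{gather*}
\|u(t)\|_{H^s}\leqslant\|u(\tau)\|_{H^s}\exp\Big(C(s)\int_\tau^t\|\nabla u(t')\|_{L^\infty}\,\dd t'\Big)\qquad(\tau\leqslant t)\,,\\
\|\nabla u\|_{L^\infty}\leqslant C(s)\,(1+\|\xi\|_{L^\infty})\log(e+\|u\|_{H^s})\,.
\end{gather*}

\begin{proof}
Let $N(t)=(e+\|u(t)\|_{H^s})^2$. The facts above give $K=K(u_0,s)>0$ such that
\begin{equation}\label{eq.N}
N(t)\leqslant N(\tau)\exp\Big(K\int_\tau^t\log N(t')\,\dd t'\Big)\qquad(\tau\leqslant t)\,.
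\end{equation}
By invariance, the function $u_0\mapsto\int_0^1N(t)\,\dd t$ is $m$-integrable. Birkhoff's ergodic theorem for $\Phi_1$ thus provides, for almost every $u_0$, a constant $B=B(u_0)$ such that $\int_0^TN(t)\,\dd t\leqslant BT$ for all $T\geqslant1$.

Fix $T\geqslant2$, let $M=N(t_*)$ be the maximum of $N$ on $[0,T]$, and put $h=1/(K\log M)$. By~\eqref{eq.N}, $N\geqslant M/e$ on $[t_*-h,t_*]\cap[0,T]$. If $t_*\leqslant h$, this gives $M\leqslant eN(0)$. Otherwise it gives $hM/e\leqslant BT$, that is,
\[
M\leqslant eKBT\log M\,.
\]
As $\log M\leqslant\sqrt M$, we deduce first $M\leqslant(eKBT)^2$ and then $M\leqslant2eKBT\log(eKBT)$. In both cases $\|u(T)\|_{H^s}^2\leqslant C(u_0,s)\,T\log T$. We conclude with the interpolation inequality
\[
\|u\|_{H^\sigma}\leqslant\|u\|_{H^1}^{\frac{s-\sigma}{s-1}}\|u\|_{H^s}^{\frac{\sigma-1}{s-1}}
\]
and the conservation of the $H^1$ norm. The last assertion follows from the embedding $H^\sigma\subset W^{2,\infty}$ for $\sigma>3$.
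\end{proof}

\begin{thebibliography}{BKM84}

\bibitem[AC90]{AC} S.~Albeverio and A.~B.~Cruzeiro, \emph{Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990), 431--444.

\bibitem[BKM84]{BKM} J.~T.~Beale, T.~Kato and A.~Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem[BL26]{BL} J.~Bedrossian and M.~Latocca, \emph{Non-invariance of Gaussian measures under the 2D Euler flow}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire (2026); arXiv:2307.04214.

\bibitem[Bou94]{Bou} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem[BF24]{BF} Z.~Brze\'zniak and M.~Ferrari, \emph{Inviscid limit of the stochastic hyperviscous Navier--Stokes equations and invariant measures for the Euler equations in $\R^2$}, arXiv:2409.17697.

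\bibitem[CF13]{CF} N.~Crouseilles and E.~Faou, \emph{Quasi-periodic solutions of the 2D Euler equation}, Asymptot. Anal. 81 (2013), 31--34; arXiv:1203.3565.

\bibitem[EPT23]{EPT} A.~Enciso, D.~Peralta-Salas and F.~Torres de Lizaur, \emph{Quasi-periodic solutions to the incompressible Euler equations in dimensions two and higher}, J. Differential Equations 354 (2023), 170--182.

\bibitem[Fla18]{Fla} F.~Flandoli, \emph{Weak vorticity formulation of 2D Euler equations with white noise initial condition}, Comm. Partial Differential Equations 43 (2018), 1102--1149.

\bibitem[FS24]{FS} J.~F\"oldes and M.~Sy, \emph{Almost sure global well-posedness for 3D Euler equation and other fluid dynamics models}, arXiv:2401.00332.

\bibitem[FM24]{FM} L.~Franzoi and R.~Montalto, \emph{Time almost-periodic solutions of the incompressible Euler equations}, Math. Eng. 6 (2024); arXiv:2312.10514.

\bibitem[KP88]{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

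\bibitem[Kuk04]{Kuk} S.~B.~Kuksin, \emph{The Eulerian limit for 2D statistical hydrodynamics}, J. Stat. Phys. 115 (2004), 469--492.

\bibitem[Lat23]{Lat} M.~Latocca, \emph{Construction of high regularity invariant measures for the 2D Euler equations and remarks on the growth of the solutions}, Comm. Partial Differential Equations 48 (2023); arXiv:2002.11086. Statement numbers refer to the arXiv version.

\bibitem[Liu26]{Liu} Z.~Liu, \emph{On the classification of invariant Gaussian measures for the 2D Euler equation}, arXiv:2608.01019.

\bibitem[Tay11]{Tay} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem[Wol33]{Wol} W.~Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. 37 (1933), 698--726.

\end{thebibliography}

\end{document}
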